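# Minimal obstruction bundle gluing and Morse homology for arbitrary metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Zhu built a Morse complex from obstruction bundles of the smallest possible rank, assuming that all stable and unstable manifolds meet cleanly. We remove this assumption. For every Morse function and every metric we construct smooth, nested Kuranishi charts that are minimal at every trajectory, together with strictly associative gluing maps. The moduli spaces of every nearby metric are zero sets of a perturbation in these same charts. The resulting complex is independent of choices up to a unipotent change of basis, and it computes $H_*(M;\mathbb Z)$. We also answer negatively a question of Bao and Zhu: some invariant Morse functions admit no invariant metric with clean intersections.

## 1. Introduction

Let $M$ be a closed $n$-manifold, $f$ a Morse function and $g$ a metric, all smooth. Write $|p|$ for the index of a critical point. For $f(p)>f(q)$, let $\overline{\mathcal M}(p,q)$ be the compact space of possibly broken, unparametrized trajectories of $-\nabla f$ from $p$ to $q$. For an unbroken trajectory $u$ through a point $z$, put
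$$\operatorname{Ker}u=\frac{T_zW^u(p)\cap T_zW^s(q)}{\mathbb R\nabla f},\qquad \operatorname{Cok}u=\frac{T_zM}{T_zW^u(p)+T_zW^s(q)}.$$
These are the kernel modulo translation and the cokernel of the linearized flow equation. For broken $u$, take direct sums over the pieces. An obstruction space at $u$ must surject onto $\operatorname{Cok}u$. It is *minimal* if this map is an isomorphism.

### Previous results

- For Morse–Smale pairs, Wehrheim [W] and Qin [Q] constructed associative gluing maps.
- Bao and Zhu [BZ] extended the obstruction bundle gluing of Hutchings and Taubes [HT] to pairs whose intersections are all clean. They obtain $C^1$ gluing maps, minimal charts on whose overlaps iterated and simultaneous gluing agree, and a differential with $\partial^2=0$. They do not prove invariance or identify the homology. They ask whether, for a fixed invariant Morse function, a generic invariant metric has clean intersections.
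- Datta and Yao [DY] give explicit gluing criteria for particular obstructed configurations, with the metric Euclidean near the critical points. In those cases they recover the complex of a nearby Morse–Smale metric. Boundaries and reflections are treated in [KM, BLL], and [BLL] answers the question above positively for a reflection.
- General virtual methods [FOOO, P, R] need no cleanness, but their obstruction spaces are in general not minimal. Near one fixed broken trajectory, a reduction to the cokernel is provided by Lin's method [L]. Connection matrices [Fr] give complexes for arbitrary gradient flows, but are not defined by counting in such charts.

### New results

Let $\kappa_0$ be the least absolute value of a Hessian eigenvalue at a critical point. Fix $0<\kappa<\kappa_0$.

**Theorem A.** *Let $(f,g)$ be arbitrary. Each $\overline{\mathcal M}(p,q)$ lies in a compact smooth manifold with corners $X(p,q)$ and is, in a neighborhood, the zero set of a smooth section $s$ of a bundle $\mathcal E$. At each $u\in\overline{\mathcal M}(p,q)$ there is a germ of a subbundle $E_u\subset\mathcal E$ to which $s$ is transverse on every corner stratum. With $V_u=s^{-1}(E_u)$, the following hold.*

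1. **Minimality.** *The fiber of $E_u$ at $u$ is $\operatorname{Cok}u$. If $u$ has $l$ breaks, then $\dim V_u=\dim\operatorname{Ker}u+l$.*
2. **Nesting.** *For trajectories $v$ near $u$ we have $E_v\subset E_u$ and $V_v\subset V_u$, and $s|_{V_u}$ is transverse to $E_v$ in $E_u$.*
3. **Gluing.** *For each chain $I=(p=a_0,\dots,a_{l+1}=q)$ with decreasing critical values there is a smooth open embedding*
$$G_I:X(a_0,a_1)\times[0,\epsilon)\times\dots\times[0,\epsilon)\times X(a_l,a_{l+1})\to X(p,q),$$
*covered by a bundle isomorphism. It is concatenation when the parameters $t_1,\dots,t_l\in[0,\epsilon)$ vanish. At each trajectory $u=(u_0,\dots,u_l)$ it maps the germ $V_{u_0}\times[0,\epsilon)\times\dots\times V_{u_l}$ onto $V_u$, and $\bigoplus E_{u_i}$ onto $E_u$.*
4. **Iterated gluing equals simultaneous gluing.** *If $I$ is obtained by inserting a chain $K$ into a chain $J$, then $G_I=G_J\circ(\mathrm{id}\times G_K\times\mathrm{id})$ on the whole domain. The same holds for the bundle maps.*
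5. **Asymptotics.** *Put $T_i=1/t_i$, $\varrho=e^{-\kappa\min T_i}$ and $\mathfrak s_I=G_I^*s$. Then $\mathfrak s_I-(s\oplus\dots\oplus s)$ and all its derivatives are $O(\varrho)$. At a trajectory $u=(u_0,\dots,u_l)$, as $t\to0$,*
$$\mathfrak s_I(u,t)=\operatorname{pr}_{\operatorname{Cok}u}\,s(c_I(u,t))+O(\varrho^2),$$
*where $c_I$ is the pregluing map of §2.*
6. **Symmetry.** *All these data are equivariant under the isometries of $g$ that preserve $f$.*

For clean pairs this gives smooth versions of the gluing and compatibility theorems of [BZ]; see the end of §4.

A *minimal atlas* is a finite cover of the moduli spaces by these charts. A *perturbation* $\sigma$ is a compatible family of small sections of the obstruction bundles over the charts; §5 gives the precise definition. Let $Z_\sigma(p,q)$ be the zero set of $s+\sigma$. Call $\sigma$ *regular* if $s+\sigma$ is transverse to zero on every stratum, and in that case set
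$$\partial_\sigma p=\sum_{|q|=|p|-1}\#Z_\sigma(p,q)\,q .$$
This count uses only the minimal charts.

**Theorem B.** *Fix a minimal atlas for $(f,g)$. For every metric $g'$ sufficiently $C^\infty$-close to $g$, there are a perturbation $\sigma$ of this atlas and homeomorphisms $Z_\sigma(p,q)\cong\overline{\mathcal M}_{g'}(p,q)$ that commute with concatenation. If $g'$ is Morse–Smale, then $\sigma$ is regular and $\partial_\sigma$ equals the Morse differential of $(f,g')$.*

**Theorem C.** *Every minimal atlas has regular perturbations. For each of them, $\partial_\sigma^2=0$ and the homology is $H_*(M;\mathbb Z)$. Any two regular perturbations, for any atlases and auxiliary choices, satisfy $\partial_{\sigma'}=\mathsf U^{-1}\partial_\sigma\mathsf U$, where*
$$\mathsf Up=p+\sum_a n_{pa}\,a,\qquad n_{pa}\in\mathbb Z,$$
*and the sum runs over those $a$ with $|a|=|p|$ and $\overline{\mathcal M}(p,a)\neq\emptyset$.*

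**Theorem D.** *There is a Morse function on $\mathbb{CP}^2$, invariant under $[z_0:z_1:z_2]\mapsto[z_0:z_1:-z_2]$, for which no invariant metric makes all stable and unstable manifolds intersect cleanly.*

So in the presence of symmetry, the hypothesis of [BZ] cannot always be arranged.

Our charts are constructed differently from those of [BZ]. In the clean case the bases and bundles are of the same form, but we do not claim that the obstruction sections coincide. Theorem C concerns the perturbations defined in §5.

**Sources of the methods.** We cut trajectories along level sets as in [W], use the boundary value problem of Shilnikov [Sh] with estimates of the kind in [D], and take $1/T$ as a corner coordinate as in [FOOO]. Obstruction bundles made of small eigenvalues go back to Taubes [T]. The connection in §4 is the quasi-adiabatic connection of Hastings and Wen [HW]. The bifurcation argument in §7 follows Floer [Fl]. The obstruction in §8 is related to the normal-bundle condition of Seidel and Smith [SS].

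Besides elementary differential topology, we use three standard facts. Local stable and unstable manifolds depend continuously on the vector field in the $C^\infty$ topology [PdM]. For fixed $f$, Morse–Smale metrics are $C^\infty$-dense. Their Morse complexes compute $H_*(M;\mathbb Z)$; see [AM] for the last two.

## 2. A finite-dimensional model

Fix $\nu\in(\kappa,\kappa_0)$. Call a smooth function of $t>0$ and other variables *negligible in $t$* if it and each of its derivatives are uniformly $O(e^{-\nu'/t})$ for every $\nu'<\nu$. Such a function extends smoothly by zero to $t=0$. It stays negligible when multiplied by a function whose derivatives of all orders grow at most polynomially in $1/t$.

Let $f_0>\dots>f_m$ be the critical values, and let $L_k$ be a regular level between $f_{k-1}$ and $f_k$. If $f(a)=f_k$, put
$$S^s(a)=W^s(a)\cap L_k,\qquad S^u(a)=W^u(a)\cap L_{k+1}.$$
Orient every $W^u(a)$. This orients $S^u(a)$, with the flow direction first. It also orients the normal bundle $N_a$ of $S^s(a)$ in $L_k$.

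For $0<k<m$, let $P_k$ be the space of possibly broken flow lines from $L_k$ to $L_{k+1}$, with endpoint maps $\mathrm{in}:P_k\to L_k$ and $\mathrm{out}:P_k\to L_{k+1}$. The unbroken flow lines form the manifold $f^{-1}(f_k)\setminus\operatorname{Crit}f$, on which both maps are local diffeomorphisms.

**Lemma 2.1.**

(a) *$P_k$ is a compact smooth manifold with boundary. It has a collar $S^s(a)\times[0,\epsilon)\times S^u(a)$ for each critical point $a$ with $f(a)=f_k$. The endpoint maps are smooth, and their derivatives in the collar coordinate $t$ are negligible in $t$.*

(b) *Extend over the boundary the orientation class of isomorphisms $TP_k\to TL_k$ defined by $d\,\mathrm{in}$. At a boundary point this class contains $\mathrm{id}_{TS^s(a)}\oplus\beta$ for every orientation-preserving $\beta:\mathbb R\partial_t\oplus TS^u(a)\to N_a$.*

(c) *For $g'$ near $g$, the spheres and the spaces $P_k$ of $g'$ can be identified with those of $g$, respecting the products on the boundary, so that the sphere embeddings and endpoint maps converge in $C^\infty$ as $g'\to g$.*

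*Proof.* Take exponential coordinates $z=(x,y)$ at $a$, split according to the sign of the Hessian. The local stable and unstable manifolds are graphs $y=\psi_1(x)$ and $x=\psi_2(y)$. Replace $(x,y)$ by $(x-\psi_2(y),y-\psi_1(x))$. The flow becomes
$$\dot x=-H_1x+b_1(z)x,\qquad \dot y=H_2y+b_2(z)y,\tag{2.1}$$
with $H_i\ge\kappa_0$ symmetric and $b_i(0)=0$. After a dilation, the $b_i$ are as $C^1$-small as we wish on $\{|x|,|y|\le3\}$. There $|x|$ decays and $|y|$ grows at exponential rate at least $\nu$.

For $T\ge1$ and $|\xi|,|\eta|<2$, the conditions $x(0)=\xi$ and $y(T)=\eta$ turn (2.1) into
$$x(\theta)=e^{-H_1\theta}\xi+\int_0^\theta e^{-H_1(\theta-\theta')}b_1(z)x\,d\theta',$$
$$y(\theta)=e^{H_2(\theta-T)}\eta-\int_\theta^Te^{H_2(\theta-\theta')}b_2(z)y\,d\theta'.$$
Use the norm $\sup_\theta\max(e^{\nu\theta}|x|,e^{\nu(T-\theta)}|y|)$. The linear integral operators have norm at most $(\kappa_0-\nu)^{-1}$. This norm dominates the supremum norm. Hence on the ball of radius $3$ the map $z\mapsto(b_1(z)x,b_2(z)y)$ is smooth, has small first derivative, and has all derivatives bounded independently of $T$.

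The contraction principle gives a unique solution in this ball. All its derivatives in $(\xi,\eta)$ are bounded in this norm, uniformly in $T$.

To treat $T$-derivatives, multiply the vector field by a parameter $c$ near $1$. This only changes the $b_i$ slightly, so derivatives in $c$ are uniformly bounded too. For the endpoint values it amounts to replacing $T$ by $cT$, and $\partial_c^j=T^j\partial_T^j$ at $c=1$. Thus $x(T)$, $y(0)$ and all their derivatives in $(\xi,\eta,T)$ are $O(e^{-\nu T})$. They are therefore negligible in $t=1/T$.

The solutions with $|\xi|=|\eta|=1$ are exactly the passages of duration $T$ through $\{|x|,|y|\le1\}$. Indeed, every such passage has norm at most $1$. The data $(\xi,T,\eta)$ depend smoothly on a point of the passage, since the flow is transverse to $|x|=1$ and to $|y|=1$.

For large $T$, a passage crosses $f^{-1}(f_k)$ once, at a point that tends to $a$ as $T\to\infty$. Conversely, a point $z\ne a$ of this level near $a$ has $x\neq0\neq y$, so it lies on a long passage. Thus $(\xi,t,\eta)$, with $t>0$ small, parametrizes a punctured neighborhood of $a$ in the level. Adjoining $t=0$ adds the broken flow lines. The endpoint maps are $(\xi,y(0))$ and $(x(T),\eta)$ followed by fixed smooth flow maps. This proves (a). At a local extremum the collar is empty.

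For (b), we must show that $(t,\eta)\mapsto y(0)$ preserves orientation. Scaling the $b_i$ to zero deforms this map through local diffeomorphisms to $e^{-H_2/t}\eta$. The latter preserves orientation because $H_2\eta$ points out of the unit sphere.

For (c), straighten the invariant manifolds of $g'$, starting from the same coordinates. This gives (2.1) with the same $H_i$ and nearby $b_i$. The estimates used only the smallness of the $b_i$ and bounds on their derivatives. So they hold uniformly, and the endpoint maps converge in $C^\infty$ on the collars. On a compact interval of positive $t$, the two collar parametrizations of the level set are $C^\infty$-close. Interpolate there between the identity in collar coordinates and the identity of the level set. ∎

For $f(p)=f_i>f_j=f(q)$, define
$$X(p,q)=S^u(p)\times P_{i+1}\times\dots\times P_{j-1}\times S^s(q).$$
For $i<k\le j$, the factors just above and just below $L_k$ give maps $e_k^+,e_k^-:X(p,q)\to L_k$. Put $d=\max_k\operatorname{dist}_{L_k}(e_k^+,e_k^-)$. Then $\overline{\mathcal M}(p,q)=\{d=0\}$.

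Choose $d_0>0$ with $2d_0$ less than the injectivity radii of the $L_k$. Set
$$\mathcal E=\bigoplus_k(e_k^+)^*TL_k,\qquad s_k=-\exp_{e_k^+}^{-1}(e_k^-),$$
where each $s_k$ is cut off to zero as its own distance goes from $d_0$ to $2d_0$. With $\|v\|=\max_k|v_k|$, we have $\|s\|=d$ on $\{d<d_0\}$. Also $\dim X-\operatorname{rank}\mathcal E=|p|-|q|-1$.

The collars of Lemma 2.1 give open embeddings
$$X(p,a)\times[0,\epsilon)\times X(a,q)\to X(p,q),$$
with collar coordinate $t_a$. For a chain $I$ they give an embedding $c_I$ with the domain in Theorem A(3). These are the *pregluing maps*. They are strictly associative, because different breaks involve different factors $P_k$.

On each collar, identify $\mathrm{out}^*TL_{k+1}$ with the pullback of $TL_{k+1}|_{S^u(a)}$ by parallel transport in $t$. Choose a metric connection on this bundle that is the pulled-back Levi-Civita connection on the collars. Give the spheres their round metrics, and choose metrics on the $P_k$ that are products on the collars. This equips every $X(p,q)$ with a metric and every $\mathcal E$ with a metric connection $\nabla$, all of product form on the collars. Define
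$$D=\nabla s:TX\to\mathcal E,\qquad A=DD^*\in\operatorname{End}\mathcal E.$$
Let primes refer to $X(p,a)$ and $X(a,q)$. By Lemma 2.1(a), on the collar of $a$,
$$s=s'\oplus s'',\quad D=D'\oplus0\oplus D'',\quad A=A'\oplus A''\quad\text{up to terms negligible in }t_a.\tag{2.2}$$
Here the middle $0$ means that $\partial_{t_a}$ is sent to zero.

At an unbroken trajectory $u$, eliminating the summands $TP_k$ reduces $D_u$ to the linearized flow $TS^u(p)\to N_q$. Its kernel is $\operatorname{Ker}u$ and its cokernel is $\operatorname{Cok}u$. By (2.2), for a trajectory with $l$ breaks,
$$\ker D_u\cong\operatorname{Ker}u\oplus\mathbb R^l,\qquad\ker A_u\cong\operatorname{Cok}u.\tag{2.3}$$

The coordinates in Lemma 2.1 are natural, and the remaining metrics and connections can be averaged. So we may take everything invariant under the compact group of isometries preserving $f$. The constructions of §§3–4 use only these data and fixed functions of one variable. This will give Theorem A(6).

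We use the following fact about functional calculus. If $S$ is a smooth compact family of symmetric operators and $\phi$ is smooth, then $\phi(S)$ is smooth and respects direct sums. Its $C^k$ norm is at most a constant times the $C^{k+2}$ norm of $\phi$ on a fixed interval around the spectra. To see this, cut $\phi$ off and write $\phi(S)=\int\hat\phi(\omega)e^{i\omega S}d\omega$.

## 3. Minimal charts

Let $\mu_1\le\dots\le\mu_N$ be the eigenvalues of $A$, and put $\mu_0=-\infty$ and $\mu_{N+1}=\infty$. Where $\mu_r<\mu_{r+1}$, the eigenspaces of the lowest $r$ eigenvalues span a smooth subbundle $E^r$.

A *chart of rank $r$* is an open set $U\subset\{d<d_0\}$ on which $\mu_r<\mu_{r+1}$ and on which $s$ is transverse to $E=E^r$ along every corner stratum. Then $V=\{x\in U:s(x)\in E\}$ is a smooth manifold with corners, and $s|_V$ is a section of $E|_V$ with zero set $\overline{\mathcal M}\cap U$.

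Let $u$ be a trajectory and $r=\dim\operatorname{Cok}u$. The fiber of $E^r$ at $u$ is $\ker A_u=(\operatorname{im}D_u)^\perp$. By (2.2), $D_u$ kills the directions normal to the stratum of $u$. So $s$ is transverse to $E^r$ at $u$ along this stratum, and hence along all strata nearby. A small neighborhood of $u$ is therefore a chart. Let $(V_u,E_u)$ be its germ. Theorem A(1) follows from (2.3).

A nearby trajectory $v$ has $\mu_{r+1}(v)>0$, so $E_v=E^{r'}$ with $r'\le r$. Thus $E_v\subset E_u$ and $V_v\subset V_u$. Transversality of $s$ to $E_v$ in $\mathcal E$ implies transversality of $s|_{V_u}$ to $E_v$ in $E_u$. This proves A(2).

A *minimal atlas* consists of finitely many such neighborhoods $U_\alpha$, with ranks $r_\alpha$ and data $(V_\alpha,E_\alpha)$, that cover all the spaces $\overline{\mathcal M}(p,q)$ and satisfy $\inf_{U_\alpha}\mu_{r_\alpha+1}>0$. Minimal atlases exist by compactness. A union of charts of the same rank is a chart, and we allow such unions. So one chart for each value of $\dim\operatorname{Cok}$ suffices on each moduli space.

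## 4. Associative gluing

The maps $c_I$ are associative, but they need not preserve the charts. We conjugate them by diffeomorphisms of the spaces $X(p,q)$, which keeps associativity. All constants and cutoff functions below are the same for all pairs $(p,q)$.

Fix a smooth $\varphi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$.

### Step 1: deformation to a product

Choose $\tau_0>0$ with $\tau_0+\tau_0^2<\epsilon$. For $0<\tau\le\tau_0$, let $\rho_\tau:X\to X$ replace each collar coordinate $t$ by
$$t\,\varphi\big((t-\tau)/\tau^2\big).$$
This is $0$ for $t\le\tau$ and is $t$ for $t\ge\tau+\tau^2$. Using the product structure of $\mathcal E$, put $s_\tau=\rho_\tau^*s$ and $A_\tau=\rho_\tau^*A$.

The differences $s_\tau-s$ and $A_\tau-A$ are negligible in $\tau$. To check this, change one coordinate $t_a$ at a time and use (2.2). The change is supported where $t_a\le\tau+\tau^2$, hence where $1/t_a\ge1/\tau-1$. All derivatives of $\rho_\tau$ grow at most polynomially in $1/\tau$.

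So $s_\tau$ and $A_\tau$ are smooth on $\hat X=X\times[0,\tau_0]$, and they equal $s$ and $A$ at $\tau=0$. Moreover,
$$s_\tau=s'_\tau\oplus s''_\tau\quad\text{and}\quad A_\tau=A'_\tau\oplus A''_\tau\qquad\text{on }\{t_a<\tau\}.\tag{4.1}$$

For a trajectory $u$, define $\hat E_u$ near $(u,0)$ using the lowest $\dim\operatorname{Cok}u$ eigenvalues of $A_\tau$. Put $\hat V_u=\{s_\tau\in\hat E_u\}$. As in §3, this is a germ of a submanifold of $\hat X$. Its slice at $\tau=0$ is $V_u$.

### Step 2: one vector field tangent to every $\hat V_u$

For $j\ge1$, put $\varphi_j(\mu)=\varphi(2^j\mu)$ and $h_j(\mu)=\varphi_j(\mu)/\mu$. On $\hat X$ define
$$F_j=\varphi_j(A_\tau)s_\tau,\qquad J_j=\nabla F_j|_{TX},\qquad R_j=J_j^*\,h_j(J_jJ_j^*)\,\nabla F_j:T\hat X\to TX.$$
For numbers $\epsilon_j>0$ to be chosen, let
$$\chi_j(\tau)=1-\varphi(\tau/\epsilon_j),\qquad\Pi_j=1-\chi_jR_j,\qquad Y_j=\Pi_1\cdots\Pi_j\,\partial_\tau,\qquad Y_0=\partial_\tau.$$
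Then
$$Y_j-Y_{j-1}=-\chi_j\,\Pi_1\cdots\Pi_{j-1}R_j\partial_\tau .$$
The field $\Pi_1\cdots\Pi_{j-1}R_j\partial_\tau$ is independent of $\epsilon_j$. It is negligible in $\tau$, because $\partial_\tau F_j$ is. The function $\chi_j$ is supported in $\tau\le\epsilon_j$, and $|\chi_j^{(k)}|\le C_k\tau^{-k}$ with $C_k$ independent of $\epsilon_j$.

We can therefore choose the $\epsilon_j$ inductively so that the derivatives of $Y_j-Y_{j-1}$ of order at most $j$ are bounded by $2^{-j}e^{-(\nu-1/j)/\tau}$. Then $Y_j$ converges in $C^\infty$ to a field $Y$. The difference $Y-\partial_\tau$ lies in $TX$ and is negligible in $\tau$.

**Lemma 4.1.** *For every trajectory $u$, the field $Y$ is tangent to $\hat V_u$ near $(u,0)$.*

*Proof.* Choose $j$ so that every positive eigenvalue of $A_u$ exceeds $2^{-j}$. Near $(u,0)$, the operator $\varphi_j(A_\tau)$ is the orthogonal projection $\pi$ onto $\hat E_u^\perp$. So $\hat V_u$ is the regular zero set of $F_j$, viewed as a section of $\hat E_u^\perp$.

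Along $\hat V_u$, the map $\nabla F_j$ takes values in $\hat E_u^\perp$ and has kernel $T\hat V_u$. At $(u,0)$ we have $J_jJ_j^*=A_u$. So at nearby points of $\hat V_u$, the eigenvalues of $J_jJ_j^*$ on $\hat E_u^\perp$ exceed $2^{-j}$. At these points
$$\nabla F_j\circ R_j=\varphi_j(J_jJ_j^*)\nabla F_j=\nabla F_j.$$
Thus, where $\tau\le\epsilon_j/2$, the operator $\Pi_j$ sends every vector into $T\hat V_u$.

For $i<j$ we have $\varphi_i=\varphi_i\varphi_j$, so $F_i=\varphi_i(A_\tau)F_j$ vanishes on $\hat V_u$. Hence $\Pi_i$ fixes every vector of $T\hat V_u$. It follows that $Y_k$ is tangent to $\hat V_u$ for all $k\ge j$, on a neighborhood independent of $k$. Let $k\to\infty$. ∎

### Step 3: a lift preserving every $\hat E_u$

Put $w_\tau(z)=\varphi(z^2/\tau^2)/z$, which equals $1/z$ for $|z|\ge\tau$. The operator $\operatorname{ad}A_\tau=[A_\tau,\cdot\,]$ on $\operatorname{End}\mathcal E$ is symmetric. Define
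$$B=w_\tau(\operatorname{ad}A_\tau)(\nabla_YA_\tau).$$
Here $\nabla_YA_\tau$ is negligible in $\tau$, and the derivatives of $w_\tau$ grow polynomially in $1/\tau$. So $B$ is negligible in $\tau$, and hence smooth on $\hat X$.

Let $\pi$ be as in Lemma 4.1, and write a dot for $\nabla_Y$. Differentiating $[A_\tau,\pi]=0$ gives $[A_\tau,\dot\pi]=-[\dot A_\tau,\pi]$. The operator $\dot\pi$ is off-diagonal for the splitting $\hat E_u\oplus\hat E_u^\perp$. Near $(u,0)$, the spectra of $A_\tau$ on the two summands are more than $\tau$ apart. Therefore
$$\dot\pi=w_\tau(\operatorname{ad}A_\tau)[A_\tau,\dot\pi]=-[B,\pi].$$
So transport along $Y$ by $\nabla_Y+B$ preserves $\hat E_u$ near $(u,0)$.

### Step 4: the gluing maps

All the formulas above respect direct sums. By (4.1), on $\{t_a<\tau\}$ we have
$$Y-\partial_\tau=(Y'-\partial_\tau,\;0,\;Y''-\partial_\tau),\qquad B=B'\oplus B''.\tag{4.2}$$
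In particular $Y$ is tangent to the faces $t_a=0$. Since $X$ is compact, its flow gives diffeomorphisms $\Phi_{\tau',\tau}$ of $X$, from time $\tau$ to time $\tau'$. Lift them to $\mathcal E$ by Step 3.

On the domain of $c_I$, let $\Phi_{\tau',\tau}$ act on each factor $X(a_i,a_{i+1})$ and fix the parameters $t_i$. Define, on both bases and bundles,
$$G_I=\Phi_{0,\tau_0}\circ c_I\circ\Phi_{\tau_0,0}.$$
Associativity of the $c_I$ gives A(4) at once.

By (4.2), $\Phi_{\tau,\tau_0}$ commutes with $c_I$ where all $t_i<\tau$. Hence
$$G_I=\Phi_{0,\tau}\circ c_I\circ\Phi_{\tau,0}\qquad\text{where }\max_it_i<\tau.\tag{4.3}$$
Letting $\tau\to0$ shows that $G_I=c_I$ at $t=0$.

Now fix $u=(u_0,\dots,u_l)$. Take $\tau>0$ so small that the flow lines from $(u,0)$ and from the $(u_i,0)$ stay, up to time $\tau$, in the neighborhoods where Steps 2 and 3 apply. The three maps in (4.3) then act on germs as follows.

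- $\Phi_{\tau,0}$ carries each $(V_{u_i},E_{u_i})$ onto the $\tau$-slice of $(\hat V_{u_i},\hat E_{u_i})$.
- By (4.1), $c_I$ carries the product of these slices and the parameter intervals onto the $\tau$-slice of $(\hat V_u,\hat E_u)$.
- $\Phi_{0,\tau}$ carries that slice onto $(V_u,E_u)$.

This proves A(3).

Since $Y-\partial_\tau$ and $B$ are negligible, $\Phi_{0,\tau}$, its inverse and their lifts are $O(e^{-\kappa/\tau})$-close to the identity in every $C^k$. Apply (4.3) with $\tau$ slightly larger than $\max t_i$. This shows that $G_I-c_I=O(\varrho)$ with all derivatives. With (2.2), the first claim of A(5) follows.

For the second claim, write $G_I(u,t)=c_I(u,t)+v$ in local coordinates, with $v=O(\varrho)$. At $c_I(u,t)$ we have $s=O(\varrho)$ and $D=D_u+O(\varrho)$. Taylor's formula gives
$$\mathfrak s_I(u,t)=s(c_I(u,t))+D_uv+O(\varrho^2).$$
For small $t$ the left side lies in $\ker A_u$, by A(3). Orthogonal projection onto $\ker A_u$ kills $D_uv$. This completes the proof of Theorem A. ∎

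**The clean case.** Suppose the spaces $\mathcal M_i$ of unbroken trajectories from $a_i$ to $a_{i+1}$ are cleanly cut out. Near $u_i\in\mathcal M_i$, the space $\mathcal M_i$ is a submanifold of $V_{u_i}$ of the same dimension. So $V_{u_i}=\mathcal M_i$ as germs, and $E_{u_i}$ restricts to the cokernel bundle $\mathcal O_i$.

Let $K_i\subset\mathcal M_i$ be relatively compact open sets. By compactness there is $R$ such that, in the coordinates $T_i$, the map $G_I$ identifies each component of
$$\textstyle\bigoplus_i\mathcal O_i\longrightarrow K_0\times(R,\infty]\times\dots\times(R,\infty]\times K_l$$
with a chart. The zeros of $\mathfrak s_I$ then correspond bijectively to a neighborhood of $\prod K_i$ in $\overline{\mathcal M}(p,q)$. These are boundary charts of the form used in [BZ], and A(2), A(4) and A(5) give their compatibility relations.

## 5. Orientations and perturbations

### Orientations

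A *relative orientation* of a pair $(T,E)$ of vector spaces is a pair of orientations, up to reversing both. Let $W$ be $0$ or the oriented line $\mathbb R$. We orient the kernel $K$ of a surjection $W\oplus T\to E$ by $W\oplus T=K\oplus E$. When $K=0$, this is a sign.

At a point with $d<d_0$, identify the tangent spaces at $e_k^+$ and $e_k^-$ by parallel transport. Write $TX=TS^u(p)\oplus C$, where $C$ is the sum of the remaining factors. Call a linear map $TX\to\mathcal E$ *bidiagonal* if its $k$-th component is $\alpha_kv_{k-1}-\beta_kv_k$, where:

- the $\alpha_k$ are arbitrary;
- the last $\beta_k$ is the inclusion of $TS^s(q)$;
- the other $\beta_k$ are isomorphisms in the orientation class of $d\,\mathrm{in}$.

Such a map embeds $C$ in $\mathcal E$ as a complement of $N_q$. Orient $(TX,\mathcal E)$ by
$$TX=TS^u(p)\oplus C,\qquad\mathcal E=N_q\oplus C.$$
Bidiagonal maps form a connected set, so this relative orientation is well defined and continuous.

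For a surjection that is bidiagonal on $TX$, eliminating $C$ leaves a map $W\oplus TS^u(p)\to N_q$, and the kernel is oriented by $W\oplus TS^u(p)=K\oplus N_q$. At an unbroken trajectory $D$ is bidiagonal. So for Morse–Smale metrics we recover the usual orientations.

**Lemma 5.1.** *At a once-broken point write $TX=T'\oplus\mathbb R\partial_t\oplus T''$. Let $\Lambda:W\oplus TX\to\mathcal E'\oplus\mathcal E''$ restrict on $W\oplus T'\oplus T''$ to $(\Lambda'(w,v'),\Lambda''(w,v''))$.*

(i) *If $\Lambda'$ and $\Lambda''|_{T''}$ are isomorphisms with signs $\varepsilon',\varepsilon''$, then $dt$ has sign $\varepsilon'\varepsilon''$ on the oriented line $\ker\Lambda$.*

(ii) *If $W=\mathbb R$, and $\Lambda'|_{T'}$ and $\Lambda''$ are isomorphisms with signs $\varepsilon',\varepsilon''$, then this sign is $-\varepsilon'\varepsilon''$.*

*Proof.* The sign in question depends only on the determinant sign of $\Lambda$ restricted to $W\oplus T'\oplus T''$. This restriction is block triangular. So in each case the answer is $\varepsilon'\varepsilon''$ times a constant, which we may compute from one example.

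Let $a$ be the breaking point. Take $\Lambda'$ and $\Lambda''$ bidiagonal on $T'$ and $T''$. Let $W$ map into $N_a$ in case (i), and into $N_q$ in case (ii). Take $\Lambda\partial_t=0$. Now subtract a small orientation-preserving isomorphism $\mathbb R\partial_t\oplus TS^u(a)\to N_a$. This does not change the sign. By Lemma 2.1(b), the new map is bidiagonal. Elimination gives, as oriented spaces,
$$\text{(i)}\quad W\oplus TS^u(p)=\varepsilon'\,\mathbb R\partial_t\oplus TS^u(a)=\varepsilon'\varepsilon''\,\mathbb R\partial_t\oplus N_q,$$
$$\text{(ii)}\quad W\oplus TS^u(p)=\varepsilon'\,W\oplus\mathbb R\partial_t\oplus TS^u(a)=-\varepsilon'\varepsilon''\,\mathbb R\partial_t\oplus N_q.$$
These are the stated signs. ∎

For a chart, $s$ identifies the normal bundle of $V$ with $\mathcal E/E$. Orient $(TV,E)$ by $TX=TV\oplus\mathcal E/E$ and $\mathcal E=E\oplus\mathcal E/E$.

We will use the following **reduction principle**. If $\tilde\sigma$ is a local section of $E$ over $U$, then $s+\tilde\sigma$ on $U$ and its restriction to $V$ have the same zeros. At each zero their linearizations have the same kernel, cokernel and orientation. This holds because $s+\tilde\sigma\equiv s$ modulo $E$.

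### Perturbations

Let $O^c_x$ be the sum of the eigenspaces of $A_x$ with eigenvalue at most $c$. On a face, $O^c_{(x',x'')}=O^c_{x'}\oplus O^c_{x''}$.

Fix a minimal atlas, and choose $\lambda>0$ with $\mu_{r_\alpha+1}>3\lambda$ on every $U_\alpha$. Then $O^{3\lambda}\subset E_\alpha$ on $U_\alpha$.

Each trajectory $u$ also lies in an *auxiliary chart*, meaning one whose bundle lies between $O^\lambda$ and $O^{2\lambda}$. To obtain it, cut the spectrum at a point of $(\lambda,2\lambda)$ that is not an eigenvalue of $A_u$. By compactness, choose $0<\delta<d_0/2$ so that $\{d\le2\delta\}$ is covered by the $U_\alpha$ and also by auxiliary charts.

**Definition.** A *perturbation* is a family of smooth sections $\sigma_\alpha:V_\alpha\to E_\alpha$ such that:

- **(P1)** $\sigma_\alpha=\sigma_\beta$ on $V_\alpha\cap V_\beta$;
- **(P2)** on each face, $\sigma_\alpha(x',x'')=(\sigma_\beta(x'),\sigma_\gamma(x''))$ whenever all three terms are defined;
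- **(P3)** $\sigma_\alpha(x)\in O^\lambda_x$ and $\|\sigma_\alpha\|\le\delta$.

The spectral condition makes $\sigma$ take values in the smaller bundle where two chart domains overlap. At a trajectory $u$, the space $O^\lambda_u$ contains all of $\operatorname{Cok}u$. No bound on derivatives is required. A *wide* perturbation is defined in the same way, with $3\lambda$ and $2\delta$ in (P3).

Put $Z_\sigma(p,q)=\bigcup_\alpha(s+\sigma_\alpha)^{-1}(0)$.

**Lemma 5.2.** *Let $\sigma$ be a wide perturbation.*

(a) *$Z_\sigma\cap U_\alpha=(s+\sigma_\alpha)^{-1}(0)$, and $Z_\sigma(p,q)$ is compact.*

(b) *The part of $Z_\sigma(p,q)$ on the face $t_a=0$ is $Z_\sigma(p,a)\times Z_\sigma(a,q)$.*

(c) *At a zero, the kernel, cokernel and orientation of the linearization do not depend on the chart. Along a face they are those of the direct sum of the linearizations at the two factors.*

*The same holds for compact smooth families, with fiber products in place of products.*

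*Proof.* A zero $x$ has $d(x)\le2\delta$ and $s(x)\in O^{3\lambda}_x$. A point with these two properties lies in some $U_\alpha$, and it lies in $V_\alpha$ whenever it lies in $U_\alpha$. By (P1), this gives the equality in (a). It also shows that $Z_\sigma$ is closed in the compact set $\{d\le2\delta\}$.

A point $(x',x'')$ of a face has the two properties exactly when both factors do. So (P2) gives (b).

Suppose a zero lies in two charts with $r_\alpha\le r_\beta$. Near it, $\sigma_\beta$ takes values in $E_\alpha$. Extend it locally to a section of $E_\alpha$ over $X$, and apply the reduction principle to both charts.

Finally, let $(x',x'')\in V_\alpha$ be a zero on a face, with $x'\in V_\beta$ and $x''\in V_\gamma$. Nearby on the face, $E_\alpha=E'\oplus E''$ for spectral bundles $E',E''$ of the factors, to which $s',s''$ are transverse. Take the smaller of $E'$ and $E_\beta$, and the smaller of $E''$ and $E_\gamma$. Their sum contains $O^{3\lambda}$, and $s'\oplus s''$ is transverse to it. By (P2), it gives a common reduction of $s+\sigma_\alpha$ on the face and of $(s'+\sigma_\beta)\oplus(s''+\sigma_\gamma)$. This proves (c). Parameters do not affect any of these arguments. ∎

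For regular $\sigma$, it follows that $Z_\sigma(p,q)$ is a compact oriented smooth manifold with corners of dimension $|p|-|q|-1$. In dimension one, Lemma 5.1(i) with $W=0$ shows that its signed boundary count is $-\langle\partial_\sigma^2p,q\rangle$. Hence $\partial_\sigma^2=0$.

## 6. Nearby metrics: proof of Theorem B

By Lemma 2.1(c), the model for $g'$ lives on the same spaces $X(p,q)$. Identify its bundle with $\mathcal E$ by parallel transport along short geodesics in the $L_k$. We obtain sections $s_{g'}$ that split as direct sums on the faces and converge to $s$ in $C^\infty$ as $g'\to g$.

Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ on $[\lambda,\infty)$. Put $h(\mu)=(1-\chi(\mu))/\mu$ and $Q=D^*h(A)$. Then
$$DQ+\chi(A)=1.$$
By (2.2), the $\partial_{t_a}$-component of $Qw$ is $O(t_a\|w\|)$. The metric is a product on the collars. So for uniformly small $w\in\mathcal E_x$, the geodesic from $x$ to $\exp_xQw$ exists and stays in the stratum of $x$. Let $\mathcal T$ denote parallel transport back along it. Consider the equation
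$$\mathcal T\,s_{g'}(\exp_xQw)+\chi(A_x)w=s(x).\tag{6.1}$$

For $g'=g$, it is solved by $w=0$, and the derivative of its left side in $w$ is the identity there. By compactness and the implicit function theorem, there is $w_0>0$, common to all pairs $(p,q)$, with the following property. For $g'$ near $g$, equation (6.1) has a unique solution $w(x)$ with $\|w\|\le w_0$. This solution is smooth in $x$ and tends to zero in $C^\infty$ as $g'\to g$.

On a face, (6.1) splits into the equations for the two factors. By uniqueness, $w=w'\oplus w''$ there. Put
$$\Psi(x)=\exp_xQw(x),\qquad\sigma=-\chi(A)w.$$
The map $\Psi$ preserves strata and is $C^1$-close to the identity, so it is a diffeomorphism. It is a product on the faces. For $g'$ close to $g$, the restrictions of $\sigma$ to the $V_\alpha$ satisfy (P1)–(P3). Equation (6.1) says that
$$\Psi^*s_{g'}=s+\sigma.$$

Every zero of $s+\sigma$ in $\{d<d_0\}$ has $d\le\delta$ and $s\in O^\lambda$, so it belongs to $Z_\sigma$. Let $d_{g'}$ be the analogue of $d$ for $g'$. Since $d_{g'}\circ\Psi$ is uniformly close to $d$ and $\delta<d_0/2$, the map $\Psi$ carries $Z_\sigma(p,q)$ onto $\{d_{g'}=0\}=\overline{\mathcal M}_{g'}(p,q)$.

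If $g'$ is Morse–Smale, then $s_{g'}$ is transverse to zero along this set on every stratum. By the reduction principle, $\sigma$ is regular. All the identifications are close to the identity, so they preserve relative orientations. The signed counts therefore agree. ∎

## 7. Invariance: proof of Theorem C

By Theorem B and the density of Morse–Smale metrics, every atlas, with any constants $\lambda,\delta$ as in §5, has a regular perturbation whose differential is that of a Morse–Smale metric $g'$. Two sets of choices can use the same $g'$.

Concatenation of trajectories shows that the matrices $\mathsf U$ allowed in Theorem C form a group. So it suffices to compare two regular perturbations $\sigma^0,\sigma^1$ for one atlas and one pair $\lambda,\delta$.

### A transverse homotopy

On each $L_k$, choose a finite-dimensional space of vector fields $\zeta_k$ that spans every tangent space. Let $\tilde\chi$ be smooth, equal to $1$ on $[0,2\lambda]$ and to $0$ on $[3\lambda,\infty)$. The families
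$$\omega=\tilde\chi(A)\big(\zeta_k\circ e_k^+\big)_k$$
form a finite-dimensional vector space $\Omega$. They satisfy (P1) and (P2) and take values in $O^{3\lambda}$. At each point $x$ their values include all of $O^{2\lambda}_x$. For small $\omega$, consider the wide perturbations
$$\sigma^{\theta,\omega}=(1-\theta)\sigma^0+\theta\sigma^1+\theta(1-\theta)\omega,\qquad\theta\in[0,1].$$

Let $x\in V_\alpha$ be a zero of $s+\sigma^{\theta,0}$. It lies in an auxiliary chart with bundle $E'$, where $O^\lambda\subset E'\subset O^{2\lambda}\subset E_\alpha$. Modulo $E'$ the section equals $s$. So its derivative along the stratum of $V_\alpha$ surjects onto $E_\alpha/E'$. This derivative and the values of $\Omega$ together therefore span $E_\alpha$.

The spanning condition is open. By Lemma 5.2(a), it holds at all zeros for all small $\omega$. Since $\sigma^0$ and $\sigma^1$ are regular, Sard's theorem gives a small $\omega$ for which the family is transverse to zero on every stratum of every $[0,1]\times V_\alpha$.

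Let $\mathcal Z(p,q)$ be the resulting compact zero set. Its part with $l$ breaks has dimension $|p|-|q|-l$. Hence:

- If $|p|<|q|$, it is empty.
- If $|p|=|q|$, it is a finite set of signed unbroken points with $0<\theta<1$. Call these points *slides*.
- If $|p|=|q|+1$, it is a compact oriented $1$-manifold. Its boundary consists of the zeros at $\theta=0,1$ and of once-broken points, one of whose pieces is a slide.

On an interval of $\theta$ containing no slides, define a matrix $\partial$ by the degrees of the projections of these $1$-manifolds to the interval. On the first interval it is $\partial_{\sigma^0}$, and on the last it is $\partial_{\sigma^1}$.

### Crossing a slide

Let $\theta_*$ be a time at which slides occur, and let $\partial^-$ and $\partial^+$ be the matrices just before and just after it. Let $H$ be the degree-zero map that counts the slides at $\theta_*$ with signs.

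Two slides at $\theta_*$ cannot be concatenated, since this would give a broken point in index difference zero. So $H^2=0$.

Suppose there is a slide from $p$ to $a$ at $\theta_*$, and $|q|=|a|-1$. The fiber of $\mathcal Z(a,q)$ at $\theta_*$ has no broken points, since otherwise $\mathcal Z(p,q)$ would have a point with at least two breaks. Each point of this fiber is a regular zero at fixed $\theta_*$. Indeed, at its concatenation with the slide, the linearization along the face is a block triangular isomorphism, and the linearization at fixed $\theta_*$ is a diagonal block. The signed count of the fiber is therefore $\langle\partial^-a,q\rangle$. The same argument applies when the slide is the second piece.

A zero of index difference one cannot have slides attached at both ends, again because this would give two breaks. So $H\partial^-H=0$.

Now count the boundary of $\mathcal Z(p,q)$ over a small interval around $\theta_*$, for $|p|=|q|+1$. The two ends contribute $\partial^+-\partial^-$. At a broken point the outward direction is that of decreasing $t$. By Lemmas 5.1 and 5.2(c), broken points with the slide first contribute $-\partial^-H$, and those with the slide second contribute $H\partial^-$. The total is zero, so
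$$\partial^+=\partial^-+\partial^-H-H\partial^-=(1+H)^{-1}\partial^-(1+H).$$

If $\overline{\mathcal M}(p,a)$ is empty, then it has no charts and hence no slides. So $1+H$ has the form required in Theorem C. Multiplying these matrices over the finitely many slide times gives $\mathsf U$.

In particular every $\partial_\sigma$ is conjugate to a Morse–Smale differential, so its homology is $H_*(M;\mathbb Z)$. ∎

## 8. Cleanness can be impossible: proof of Theorem D

The fixed set of the involution consists of the line $S=\{z_2=0\}$ and the point $[0:0:1]$. Consider the invariant function
$$\tilde f=\frac{|z_0|^2-|z_1|^2}{|z|^2}+\frac{2\operatorname{Re}\big(z_2^2(\bar z_0^2+\bar z_1^2)\big)}{|z|^4}.$$
Its restriction to $S$ has exactly two critical points, the maximum $p=[1:0:0]$ and the minimum $q=[0:1:0]$. In affine coordinates, the quadratic parts of $\tilde f$ at $p$, $q$ and $[0:0:1]$ are, respectively,
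$$-2|z_1|^2-|z_2|^2+2\operatorname{Re}z_2^2,\qquad2|z_0|^2+|z_2|^2+2\operatorname{Re}z_2^2,$$
$$|z_0|^2-|z_1|^2+2\operatorname{Re}(z_0^2+z_1^2).$$
All three are nondegenerate, with $|p|=3$ and $|q|=1$. The other critical points form a compact set on which the action is free. A small invariant perturbation supported away from the fixed set therefore turns $\tilde f$ into a Morse function $f$.

Let $g$ be any invariant metric. Its gradient flow preserves $S$, so
$$S\setminus\{q\}\subset W^u(p),\qquad S\setminus\{p\}\subset W^s(q).$$
Write $T\mathbb{CP}^2|_S=TS\oplus\mathcal N$ for the splitting into the eigenbundles of the involution. Both $W^u(p)$ and $W^s(q)$ are invariant $3$-manifolds. Along $S$ their tangent bundles are thus $TS\oplus\ell^u$ and $TS\oplus\ell^s$, where $\ell^u$ and $\ell^s$ are real line subbundles of $\mathcal N$ over $S\setminus\{q\}$ and $S\setminus\{p\}$.

Suppose $W^u(p)$ and $W^s(q)$ meet cleanly. Then the dimension of the intersection of their tangent spaces is locally constant. So on the connected annulus $S\setminus\{p,q\}$, the lines $\ell^u$ and $\ell^s$ agree everywhere or nowhere.

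If they agree everywhere, they join to form a real line subbundle of $\mathcal N$ over $S$. If they agree nowhere, then $\ell^u$ and $(\ell^s)^\perp$ are both complements of $\ell^s$ on the annulus. The complements of a line form an affine space. We can therefore interpolate from $\ell^u$ near $p$ to $(\ell^s)^\perp$ near $q$, and again obtain a real line subbundle over $S$.

Real line bundles on $S\cong S^2$ are trivial, so in either case $\mathcal N$ is trivial. But $\mathcal N$ has Euler number $S\cdot S=1$. This contradiction proves Theorem D. ∎

The "stably Morse–Smale" condition of [BLL] includes cleanness. So Theorem D also answers negatively their question of whether that condition is generic for every finite group action.
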